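\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Transportation inequalities for backward diffusions]{Transportation inequalities for Snell envelopes and for both components of a backward diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the value process of an optimal stopping problem on Wiener space inherits the adapted form of Talagrand's $T_2$ inequality from the reward, without any Lipschitz assumption. For backward stochastic differential equations with Lipschitz data we prove a dimension-free $T_2$ inequality for the whole solution $(Y,Z)$, and we find the best constant for $Y$. If the data are Lipschitz only in mean square along adapted shifts, $T_2$ still holds, and the best constant for $Z$ grows like the squared logarithm of the number of equations.

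The law of $Z$ may violate the logarithmic Sobolev inequality, so these results cannot be obtained from Lipschitz transformations of Brownian motion.
\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{Notation}

We work on $\Omega=C([0,T],\R^d)$ with the maximum norm, the Wiener measure $P$, the coordinate process $W$ and its augmented filtration $(\cF_t)$. Matrices carry the Frobenius norm. A probability $\mu$ on a separable Banach space satisfies $T_2(C)$ if
\[ \mathcal{W}_2(\mu,\nu)^2\le C H(\nu|\mu)\quad\text{for all probabilities }\nu, \]
where $\mathcal W_2$ is the quadratic Wasserstein distance and $H$ the relative entropy. This property passes to images under $1$-Lipschitz maps and implies Gaussian concentration \cite{DGW}. On $\R^n$ it also implies, see \cite{OV},
\begin{equation}\label{eq:poincare}
\Var_\mu(f)\le \frac C2\int|\nabla f|^2\,d\mu\quad\text{for all smooth Lipschitz functions }f.
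\end{equation}

We use two related properties of a measurable map $\Phi$ from $\Omega$ to a separable Banach space. A coupling $(X,X')$ of two laws on $\Omega$ is \emph{bicausal} if the martingales in the filtration of $X$, and those in the filtration of $X'$, remain martingales in the joint filtration. We say that $\Phi$ satisfies the \emph{adapted} inequality $AT_2(C)$ if
\[ \inf E\|\Phi(X)-\Phi(X')\|^2\le CH(Q|P)\quad\text{whenever }H(Q|P)<\infty, \]
the infimum running over bicausal couplings of $Q$ and $P$.

A \emph{shift} consists of a Brownian motion $B$ in some filtration $(\cG_t)$ satisfying the usual conditions, and a progressive process $u$ for which $\int_0^T|u_t|^2dt$ is bounded. For stopping times $\sigma\le\tau\le T$ we write
\[ X^\sigma:=B+\int_0^{\cdot\wedge\sigma}u_t\,dt,\qquad X:=X^T,\qquad A(\sigma,\tau):=\int_\sigma^\tau|u_t|^2\,dt,\qquad A:=A(0,T). \]
Thus in $X^\sigma$ only the drift is stopped. We call $\Phi$ \emph{$L$-shift-Lipschitz} if
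\[ E\|\Phi(X)-\Phi(B)\|^2\le L^2E[A]\quad\text{for every shift.} \]
An $L$-Lipschitz map is $L\sqrt T$-shift-Lipschitz, and by Lemma \ref{lem:chain}
\begin{equation}\label{eq:chain}
L\text{-shift-Lipschitz}\ \Longrightarrow\ AT_2(2L^2),\qquad AT_2(C)\ \Longrightarrow\ T_2(C)\text{ for the law}.
\end{equation}

\subsection{Main results}

Bartl and Tangpi \cite{BT} obtained $T_2$ for the value process of an optimal stopping problem and for the component $Y$ of a backward equation, when the data are Lipschitz functions of the Brownian path. We weaken this hypothesis, add the component $Z$, and determine the best constant for $Y$. Theorem numbers of \cite{BT} refer to the arXiv version.

\subsubsection{Optimal stopping}\hfill\\
In \cite[Theorem 1.1]{BT} the reward is Lipschitz on $\Omega$. It is enough that it satisfies the adapted inequality.

\begin{theorem}[Optimal stopping]\label{thm:stop}
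Let $\Gamma$ be a real adapted process with continuous paths which satisfies $AT_2(C)$ in the maximum norm. Then
\[ S_t:=\esssup_{t\le\tau\le T}E[\Gamma_\tau|\cF_t], \]
where $\tau$ runs over stopping times, has continuous paths and satisfies $AT_2(80C)$. In particular,
\[ \text{the law of }S\text{ satisfies }T_2(80C). \]
\end{theorem}

\begin{remark}
We do not claim that $80$ is optimal. The hypothesis, however, cannot be weakened to $T_2$ for the law of $\Gamma$. Let $d=1$, $T=3$ and $\Gamma_t=(t-2)^+\xi$ with $\xi=\sgn(W_1)|W_2-W_1|$. Then $\Gamma$ is Gaussian, whereas $S_1=E[\xi^+|\cF_1]$ takes exactly two values and so violates \eqref{eq:poincare}.
\end{remark}

\begin{example}\label{ex:shift}
The solution of an SDE with Lipschitz coefficients and bounded diffusion matrix is shift-Lipschitz. This is the Gronwall estimate behind \cite{Pal,Ust}. So is the stochastic volatility model
\[ \int_0^\cdot\sigma(V_t)\,dW_t,\qquad V_t=\int_0^tK(t,s)\,dW_s, \]
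if $\sigma$ is bounded and Lipschitz and $\sup_t\|K(t,\cdot)\|_2<\infty$. Indeed, $|V_t(X)-V_t(B)|^2\le\|K(t,\cdot)\|_2^2A$, and Doob's inequality applies. Lipschitz functions of these processes are shift-Lipschitz too, although they need not be continuous on $\Omega$.
\end{example}

\subsubsection{Backward diffusions}\hfill\\
Consider the system of $m$ equations
\begin{equation}\tag{BSDE}\label{eq:bsde}
Y_t=F+\int_t^Tg_s(Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s
\end{equation}
under the following standard assumption.
\begin{enumerate}
\item[(A)] $F\in L^2(P;\R^m)$, the map $g\colon[0,T]\times\Omega\times\R^m\times\R^{m\times d}\to\R^m$ is progressive, $E\int_0^T|g_t(0,0)|^2dt<\infty$, and
\[ |g_t(\omega,y,z)-g_t(\omega,y',z')|\le L_y|y-y'|+L_z|z-z'|. \]
\end{enumerate}
There is then a unique square integrable solution \cite{PP}. We measure $Y$ in the maximum norm, $Z$ in the norm $\|\cdot\|_2$ of $L^2(dt)$, and the pair in the norm $(\|y\|_\infty^2+\|z\|_2^2)^{1/2}$. Given $L_F,L_\omega\ge0$, put
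\[ \ell_\kappa(t):=L_Fe^{\kappa(T-t)}+L_\omega\int_0^{T-t}e^{\kappa s}ds,\qquad
\bar\ell:=\ell_{L_y+L_z^2/2},\qquad
\ell:=\begin{cases}\ell_{L_y}&\text{if }m=1,\\ \bar\ell&\text{if }m\ge2.\end{cases} \]
The hypotheses of the next result are those of \cite[Theorem 1.3]{BT}.

\begin{theorem}[Lipschitz data]\label{thm:lip}
Assume (A) and
\begin{enumerate}
\item[(B)] $F$ is $L_F$-Lipschitz, and $g_t(\cdot,y,z)$ is $L_\omega$-Lipschitz for all $t,y,z$.
\end{enumerate}
Then the laws of $Y$, $Z$ and $(Y,Z)$ satisfy $T_2(C_y)$, $T_2(C_z)$ and $T_2(C_y+C_z)$, where
\[ C_y:=2\max_{t\in[0,T]}t\,\ell(t)^2,\qquad C_z:=8\int_0^T\bar\ell(t)^2\,dt. \]
For every choice of $m,d,T,L_F,L_\omega,L_y,L_z$, the number $C_y$ is the smallest constant for $Y$ that is valid for all such data. If $m\ge2$, then $C_y+C_z\le12C_y$, so the constant for the pair is optimal up to a factor $12$.
\end{theorem}

\begin{remark}
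With $L_g$ the joint Lipschitz constant of $g$, the constant stated in \cite[Theorem 1.3]{BT} is $2(L_F+TL_g)^2e^{2TL_g}$. It needs two corrections. First, the constant of Wiener measure is $2T$ rather than $2$. Second, the scalar Girsanov density used there is not available for systems. For $m\ge2$, $T=L_F=1$, $L_y=L_\omega=0$ and $L_z\ge1$ the best constant is $2e^{L_z^2-1}/L_z^2$, which exceeds the stated one for large $L_z$.
\end{remark}

For $m=1$ the constant $C_y$ does not involve $L_z$. This allows us to drop the convexity, sign and growth conditions in \cite[Theorem 1.4]{BT}, as well as the lower bound on $F$.

\begin{corollary}[One equation]\label{cor:scalar}
Let $m=1$. Assume (A) and (B), except that the Lipschitz bound in $z$ is required only on each ball $\{|z|\le r\}$, with a constant $L_z(r)$. Then \eqref{eq:bsde} has exactly one square integrable solution with bounded $Z$. It obeys $|Z|\le\ell(0)$ and the three inequalities of Theorem \ref{thm:lip} with $L_z=L_z(\ell(0))$.
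\end{corollary}

To cover data as in Example \ref{ex:shift}, define
\[ \gamma_t(\omega,\eta):=\sup_{y,z}|g_t(\omega,y,z)-g_t(\eta,y,z)|,\qquad
\rho(\omega,\eta):=|F(\omega)-F(\eta)|+\int_0^T\gamma_t(\omega,\eta)\,dt. \]

\begin{theorem}[Shift-Lipschitz data]\label{thm:general}
Assume (A) and
\begin{enumerate}
\item[(B$'$)] $E[\rho(X,B)^2]\le L^2E[A]$ for every shift.
\end{enumerate}
There is $c=c(L_y,L_z,T)$ such that $Y$ is $cL$-shift-Lipschitz and $Z$ is $cL\log(2m)$-shift-Lipschitz. Hence their laws satisfy
\[ T_2(2c^2L^2)\qquad\text{and}\qquad T_2\big(2c^2L^2\log^2(2m)\big), \]
and the joint law satisfies $T_2$ with the sum of these constants.

Conversely, there is a universal $c_0>0$ with the following property. For every $m$ there are data with $g=0$ and $L=4$ for which the law of $Z$ satisfies $T_2(C)$ only if $C\ge c_0\log^2(2m)$.
\end{theorem}

Since $Y_T=F$, for a deterministic generator the solution $(Y,Z)$ is shift-Lipschitz if and only if $F$ is.

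\subsubsection{Limits of the results}\hfill\\
For $Z$, neither a stronger $L^p$ norm nor the logarithmic Sobolev inequality is available. A law $\mu$ on a Hilbert space satisfies $LSI(C)$ if $\Ent_\mu(f^2)\le C\int|\nabla f|^2d\mu$ for all smooth compactly supported functions $f$ of finitely many coordinates. Here $\Ent_\mu(h)=\int h\log (h/\int h\,d\mu)\,d\mu$.

\begin{theorem}\label{thm:limits}
Let $d=1$, $m=3$ and $g=0$. There is a bounded Lipschitz $F$ for which the law of $Z$ satisfies no $T_2$ inequality in $L^p(dt)$ for any $p\in(2,\infty)$, and no logarithmic Sobolev inequality in $L^2(dt)$.
\end{theorem}

Lipschitz images of Wiener measure satisfy a logarithmic Sobolev inequality, see \cite[Lemma 6.1]{BT}. The law of this $Z$ is therefore not such an image.

\begin{remark}
Theorem \ref{thm:stop} has no counterpart for the martingale integrand. For $d=1$ and $\Gamma=-|W|$ we have $S=\Gamma$, with integrand $-\sgn W$. Let $\mu$ be the law of the latter and $f(z)=\int_0^Tz_t\,dt$. Functions with values $\pm1$ satisfy $\|z-z'\|_2^2\ge2|f(z)-f(z')|$. For $\nu=(1+\varepsilon f)\mu$ this gives $\mathcal W_2(\mu,\nu)^2\ge2\varepsilon\int f^2d\mu$, while $H(\nu|\mu)\le\varepsilon^2\int f^2d\mu$.
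\end{remark}

\subsection{Related literature}
The use of adapted shifts to prove $T_2$ for diffusions goes back to Djellout, Guillin and Wu \cite{DGW}. See \cite{Pal,Ust} for the maximum norm and \cite{BMT,SYZ} for irregular drifts. The adapted inequality for Wiener measure is due to Lassalle \cite{Las}. Bayraktar and Lim \cite{BL} prove adapted inequalities for several classes of forward equations and deduce, among other things, stability of optimal stopping values. Theorem \ref{thm:stop} concerns the law of the whole value process. Its main step is to derive a conditional estimate from the unconditional inequality.

For backward equations, the closest works are \cite{BT} and the scalar result of \cite{BBM}. The control process is considered in \cite[Section 4]{BT}, in the maximum norm. Under additional Malliavin regularity, that section gives $\mathcal W_2\le CH^{1/4}$ with a dimension-dependent constant. It gives $T_2$ for linear equations whose data have Lipschitz Malliavin derivatives. Fan and Wu \cite{FW} treat time marginals of distribution dependent equations and leave the path laws open in their setting. We are not aware of an earlier $T_2$ inequality for $Z$ under (A) and (B) alone.

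Our proofs borrow Lenglart's domination argument \cite{Len}, the $L^p$ estimates of \cite{BDHPS}, and the dyadic decomposition of the Rademacher--Menshov theorem. The lower bound in Theorem \ref{thm:general} rests on the logarithmic norm of triangular truncation \cite{KP}. Bounding $Z$ and truncating the generator, as in Corollary \ref{cor:scalar}, is the method of \cite{CN}. That $T_2$ does not imply the logarithmic Sobolev inequality was first shown in \cite{CG}.

\subsection{Organization of the paper}
Section \ref{sec:stop} proves Theorem \ref{thm:stop}. Sections \ref{sec:Y} and \ref{sec:Z} contain the upper bounds for $Y$ and $Z$, and Section \ref{sec:opt} the lower bounds. Theorem \ref{thm:limits} is proved in Section \ref{sec:lsi}.

\section{The proof of Theorem \ref{thm:stop}}\label{sec:stop}

We recall F\"ollmer's theorem \cite{Fol}. Let $H(Q|P)<\infty$ and let $\Lambda$ be the density process of $Q$. There is a progressive $u$, the \emph{drift} of $Q$, such that $B:=W-\int_0^\cdot u_t\,dt$ is a $Q$-Brownian motion and
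\begin{equation}\label{eq:follmer}
\log\Lambda_t=\int_0^tu_s\,dB_s+\tfrac12A(0,t)\quad Q\text{-a.s.},\qquad E_Q[A]=2H(Q|P).
\end{equation}

\begin{lemma}\label{lem:chain}
The implications \eqref{eq:chain} hold.
\end{lemma}
\begin{proof}
Stop the drift of $Q$ when $A(0,\cdot)$ reaches $n$. This is a shift under $Q$, and almost surely the shifted path equals $W$ for large $n$. If $\Phi$ is $L$-shift-Lipschitz, Fatou's lemma gives
\begin{equation}\label{eq:sync}
E_Q\|\Phi(W)-\Phi(B)\|^2\le2L^2H(Q|P).
\end{equation}
The coupling $(W,B)$ is bicausal, because the joint filtration is that of $W$ and martingales of $B$ are stochastic integrals against $B$.

For the second implication let $\mu$ be the law of $\Phi$ and $H(\nu|\mu)<\infty$. Under $Q:=\frac{d\nu}{d\mu}(\Phi)\,P$ the law of $\Phi$ is $\nu$, and $H(Q|P)=H(\nu|\mu)$.
\end{proof}

Let $\Gamma$ be as in Theorem \ref{thm:stop}. By Gaussian concentration, $\exp(\varepsilon\|\Gamma\|_\infty^2)$ is integrable for some $\varepsilon>0$. Hence $\|\Gamma\|_\infty\in L^2(Q)$ for every $Q$ of finite entropy, and only such $Q$ occur below. Let $S^Q$ be the c\`adl\`ag Snell envelope of $\Gamma$ under $Q$. The process $S=S^P$ is continuous, as it solves a reflected backward equation with continuous obstacle \cite{EKPPQ}.

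The first lemma is a conditional form of the known stability of optimal stopping under bicausal couplings, compare \cite{BBBE}.

\begin{lemma}\label{lem:bicausal}
If $(X,X')$ is a bicausal coupling of $Q$ and $P$ with joint filtration $(\cG_t)$, then
\[ |S_t^Q(X)-S_t(X')|\le M_t:=E\big[\|\Gamma(X)-\Gamma(X')\|_\infty\,\big|\,\cG_t\big]. \]
\end{lemma}
\begin{proof}
By bicausality, $S(X')$ is a $(\cG_t)$-supermartingale. For a stopping time $\tau\ge t$ of $X$ we get
\[ E_Q[\Gamma_\tau|\cF_t](X)=E[\Gamma_\tau(X)|\cG_t]\le E[S_\tau(X')|\cG_t]+M_t\le S_t(X')+M_t. \]
Take the essential supremum, and then exchange the roles of $X$ and $X'$.
\end{proof}

It remains to compare $S^Q$ and $S$ along the same path. For this we let a coin, tossed just before time $t$, decide whether the future follows $Q$ or $P$. A bicausal coupling cannot anticipate the toss.

\begin{lemma}\label{lem:cond}
For every stopping time $\sigma$,
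\[ |S^Q_\sigma-S_\sigma|^2\le\frac C2E_Q[A(\sigma,T)|\cF_\sigma]\quad Q\text{-a.s.} \]
\end{lemma}
\begin{proof}
By right-continuity it suffices to treat a deterministic time $t\in(0,T)$. By \eqref{eq:follmer},
\[ H_t:=E_Q[\log(\Lambda_T/\Lambda_t)|\cF_t]=\tfrac12E_Q[A(t,T)|\cF_t]. \]
Let $D\in\cF_t$ be a subset of $\{\Lambda_t>0\}$ on which $H_t$ and $S_t^Q-S_t$ are bounded, and set $\xi:=1_D(S^Q_t-S_t)$. Fix $p\in(0,1)$. For $s<t$ choose an event $D_s\in\sigma(W_t-W_s)$ with $P(D_s)=p$. Let $Q_s$ have density $\Lambda_T/\Lambda_t$ on $D\cap D_s$ and density $1$ elsewhere. Then $Q_s=P$ on $\cF_t$, and Bayes' rule gives
\[ S_t^{Q_s}=S_t+1_{D_s}\xi,\qquad H(Q_s|P)=E[1_{D_s}1_DH_t]. \]

On $L^2(\cF_t,P)$ put $\Pi_s\eta:=\eta-E[\eta|\cF_s]$. For a bicausal coupling of $Q_s$ and $P$, the contraction $\mathrm{id}-E[\,\cdot\,|\cG_s]$ maps $\eta(X)$ to $(\Pi_s\eta)(X)$ and $\eta(X')$ to $(\Pi_s\eta)(X')$. Apply it to $S^{Q_s}_t(X)-S_t(X')$. Lemma \ref{lem:bicausal} and $AT_2(C)$ yield, in the norm of $L^2(P)$,
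\[ \|\Pi_sS_t^{Q_s}\|\le\|\Pi_sS_t\|+\sqrt{CH(Q_s|P)}. \]
Consequently
\[ \|\Pi_s(1_{D_s}\xi)\|\le2\|\Pi_sS_t\|+\sqrt{CE[1_{D_s}1_DH_t]}. \]
As $s\uparrow t$ we have $\Pi_s\eta\to0$ for each fixed $\eta\in L^2(\cF_t)$. Up to a vanishing error, we may therefore replace $\xi$ and $1_DH_t$ by their conditional expectations given $\cF_s$, which are independent of $D_s$. In the limit,
\[ p(1-p)E[\xi^2]\le CpE[1_DH_t]. \]
Divide by $p$ and let $p\to0$. Since $D$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stop}]
To apply Doob's inequality, we move the square root in Lemma \ref{lem:cond} inside the conditional expectation. We claim that
\begin{equation}\label{eq:root}
|S_t^Q-S_t|\le\sqrt{6C}\,E_Q[A^{1/2}|\cF_t].
\end{equation}
If two measures $Q',Q''$ agree on $\cF_\sigma$ and $\sigma\ge t$, dynamic programming gives
\begin{equation}\label{eq:dpp}
|S_t^{Q'}-S_t^{Q''}|\le E_{Q'}\big[|S_\sigma^{Q'}-S_\sigma^{Q''}|\,\big|\,\cF_t\big].
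\end{equation}
Fix $\varepsilon>0$. For $k\ge0$ let $\tau_k:=\inf\{s\ge t:A(t,s)>4^k\varepsilon^2\}\wedge T$ and $Q^k:=\Lambda_{\tau_k}P$. The measure $Q^k$ has drift $u1_{[0,\tau_k]}$, agrees with $Q$ on $\cF_{\tau_k}$, and satisfies $S^{Q^k}_{\tau_k}=S_{\tau_k}$. By Lemma \ref{lem:cond} and \eqref{eq:dpp},
\begin{align*}
|S_t^{Q^0}-S_t|&\le\varepsilon\sqrt{C/2},\\
|S_t^{Q^{k+1}}-S_t^{Q^k}|&\le\sqrt{3C/2}\;2^k\varepsilon\;Q(A^{1/2}>2^k\varepsilon\,|\,\cF_t),\\
E_Q|S_t^Q-S_t^{Q^k}|^2&\le\tfrac C2E_Q[A(\tau_k,T)]\longrightarrow0.
\end{align*}
Sum over $k$, use $\sum_k2^k\varepsilon1_{\{x>2^k\varepsilon\}}\le2x$, and let $\varepsilon\to0$. This proves \eqref{eq:root}.

Doob's inequality now gives $E_Q\|S^Q-S\|_\infty^2\le48CH(Q|P)$. With Lemma \ref{lem:bicausal} it also gives
\[ E\|S^Q(X)-S(X')\|_\infty^2\le4E\|\Gamma(X)-\Gamma(X')\|_\infty^2 \]
for every bicausal coupling. The theorem follows because $(2+\sqrt{48})^2<80$.
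\end{proof}

\section{Transportation inequalities for the process $Y$}\label{sec:Y}

In this section and the next, $c$ denotes a constant that depends only on $L_y,L_z,T$ and may change from line to line. We begin with two consequences of estimates along shifts.

\begin{lemma}\label{lem:local}
Under (B$'$), for every shift and all stopping times $\sigma\le\tau$,
\begin{align}
E[\rho(X^\tau,X^\sigma)^2|\cG_\sigma]&\le L^2E[A(\sigma,\tau)|\cG_\sigma],\label{eq:loc2}\\
E[\rho(X^\tau,X^\sigma)^{3/2}|\cG_\sigma]&\le5L^{3/2}E[A(\sigma,\tau)^{3/4}|\cG_\sigma].\label{eq:loc32}
\end{align}
\end{lemma}
\begin{proof}
By Girsanov's theorem, $X^\sigma$ is a Brownian motion under an equivalent measure with $\cG_\sigma$-measurable density. Under this measure apply (B$'$) to the shift $(X^\sigma,u1_{(\sigma,\tau]}1_D)$, for every $D\in\cG_\sigma$. This gives \eqref{eq:loc2}, since the change of measure does not affect conditional expectations given $\cG_\sigma$.

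Put $\alpha:=LA(\sigma,\tau)^{1/2}$. For $\lambda>0$ let $\vartheta:=\inf\{t\ge\sigma:L^2A(\sigma,t)>\lambda^2\}\wedge\tau$. Then $\vartheta=\tau$ on $\{\alpha\le\lambda\}$, so \eqref{eq:loc2} for $(\sigma,\vartheta)$ and Markov's inequality give
\[ E[1_{\{\rho(X^\tau,X^\sigma)>\lambda\}}|\cG_\sigma]\le E[1_{\{\alpha>\lambda\}}+\lambda^{-2}(\alpha\wedge\lambda)^2|\cG_\sigma]. \]
Integrating against $\frac32\lambda^{1/2}d\lambda$ proves \eqref{eq:loc32}.
\end{proof}

\begin{lemma}\label{lem:var}
Let $G\in L^2(P)$ be real and $s\in[0,T]$. If $E|G(X)-G(B)|^2\le K^2E[A]$ for every shift with $u=0$ on $[0,s]$, then $\Var(G|\cF_s)\le K^2$.
\end{lemma}
\begin{proof}
Let $D\in\cF_s$, and let $\xi$ be bounded with $\xi=0$ off $D$ and $E[\xi|\cF_s]=0$. The drift of $Q=(1+\varepsilon\xi)P$ vanishes on $[0,s]$ and off $D$. As in \eqref{eq:sync},
\[ \varepsilon E[\xi G]=E_Q[1_D(G(W)-G(B))]\le K\sqrt{2H(Q|P)P(D)}. \]
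Since $2H(Q|P)=\varepsilon^2E[\xi^2]+o(\varepsilon^2)$, we get $E[\xi G]\le K\sqrt{E[\xi^2]P(D)}$. Letting $\xi\to1_D(G-E[G|\cF_s])$ in $L^2$ gives $E[1_D\Var(G|\cF_s)]\le K^2P(D)$.
\end{proof}

The next estimate is of a standard type \cite{BDHPS}. We include a proof because we need the exact exponent.

\begin{lemma}\label{lem:stab}
Let $y$ be a continuous adapted $\R^m$-valued process on a stochastic interval $[\sigma,\tau]$, with $E\sup|y|^{3/2}<\infty$ and
\[ dy=-f\,dt+z\,dB,\qquad|f|\le L_y|y|+L_z|z|+\gamma, \]
where $\gamma\ge0$. Put $R:=|y_\tau|+\int_\sigma^\tau\gamma_t\,dt$. Then
\begin{equation}\label{eq:stab}
|y_\sigma|^{3/2}\le cE[R^{3/2}|\cG_\sigma],\qquad E\Big[\int_\sigma^\tau|z_t|^2dt\,\Big|\,\cG_\sigma\Big]\le cE[R^2|\cG_\sigma].
\end{equation}
If $[\sigma,\tau]=[t,T]$, $|y_T|\le L_F\delta$ and $\gamma\le L_\omega\delta$ for a $\cG_t$-measurable $\delta$, then $|y_t|\le\ell(t)\delta$.
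\end{lemma}
\begin{proof}
Let $r:=(|y|^2+\varepsilon^2)^{1/2}$ and $\zeta:=z^\top y/r$. By It\^o's formula,
\[ dr=\Big(-\frac{y\cdot f}r+\frac{|z|^2-|\zeta|^2}{2r}\Big)dt+\zeta\cdot dB. \]
Moreover,
\[ L_z|z|\le L_z|\zeta|+L_z\sqrt{|z|^2-|\zeta|^2}\le L_z|\zeta|+\frac{L_z^2r}2+\frac{|z|^2-|\zeta|^2}{2r}. \]
With $\kappa=L_y+L_z^2/2$ and $q:=L_z1_{\{\zeta\neq0\}}\zeta/|\zeta|$ it follows that
\[ dr\ge-(\kappa r+\gamma)\,dt+\zeta\cdot(dB-q\,dt). \]
For $m=1$, Tanaka's formula gives the same inequality with $r=|y|$, $\zeta=\sgn(y)z$ (where $\sgn0=-1$) and $\kappa=L_y$. Let $\mathcal E$ be the stochastic exponential of $\int_\sigma^\tau q\,dB$. It satisfies $E[\mathcal E^3|\cG_\sigma]\le c$, so $\mathcal E\sup r$ is integrable. Girsanov's theorem and localization yield
\[ r_\sigma\le E\Big[\mathcal E\Big(e^{\kappa(\tau-\sigma)}r_\tau+\int_\sigma^\tau e^{\kappa(s-\sigma)}\gamma_s\,ds\Big)\Big|\cG_\sigma\Big]. \]
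Letting $\varepsilon\to0$, we obtain the last claim from $E[\mathcal E|\cG_\sigma]=1$, and the first bound in \eqref{eq:stab} from H\"older's inequality.

For the second bound we may multiply $y$ by indicators of sets in $\cG_\sigma$, so it suffices to compare expectations when $E[R^2]<\infty$. The first bound, applied at all times in $[\sigma,\tau]$, and Doob's inequality in $L^{4/3}$ give $E\sup|y|^2\le cE[R^2]$. Along a localizing sequence $\tau_n\uparrow\tau$, It\^o's formula for $|y|^2$ gives
\[ E\int_\sigma^{\tau_n}|z|^2dt\le E|y_{\tau_n}|^2+2E\int_\sigma^{\tau_n}|y||f|\,dt\le cE[R^2]+\frac12E\int_\sigma^{\tau_n}|z|^2dt. \qedhere\]
\end{proof}

We choose versions of $g,Y,Z$ whose values at time $t$ depend only on the path up to $t$. The law of $X^\sigma$ is equivalent to $P$, so this choice is harmless, and the processes evaluated at $X^\sigma$ and at $X$ agree up to time $\sigma$. By Girsanov's theorem,
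\begin{equation}\label{eq:shifted}
dY_t(X)=\big(Z_t(X)u_t-g_t(X,Y_t(X),Z_t(X))\big)dt+Z_t(X)\,dB_t,
\end{equation}
and likewise for $X^\sigma$ with $u1_{[0,\sigma]}$ in place of $u$. The Girsanov densities and their inverses have all moments, so $\|Y(X^\sigma)\|_\infty\in L^{3/2}$. Hence Lemma \ref{lem:stab} applies to differences of these processes.

\begin{lemma}\label{lem:Y}
Under (A) and (B$'$), for every shift and all stopping times $\sigma\le\tau$,
\begin{align}
E\sup_{\sigma\le t\le\tau}|Y_t(X)-Y_t(X^\sigma)|^2&\le cL^2E[A(\sigma,\tau)],\label{eq:Y}\\
E\int_\tau^T|Z_t(X^\tau)-Z_t(X^\sigma)|^2dt&\le cL^2E[A(\sigma,\tau)].\label{eq:off}
\end{align}
Under (A) and (B), for deterministic $s\le t\le r$,
\begin{equation}\label{eq:Ylip}
|Y_r(X^t)-Y_r(X^s)|\le\ell(r)\int_s^t|u_v|\,dv.
\end{equation}
\end{lemma}
\begin{proof}
After $\tau$, neither $X^\tau$ nor $X^\sigma$ has a drift. So Lemma \ref{lem:stab} applies to $Y(X^\tau)-Y(X^\sigma)$ on $[\tau,T]$ and its subintervals, with $\gamma=\gamma(X^\tau,X^\sigma)$. On $[\tau,T]$ we have $R\le\rho(X^\tau,X^\sigma)$, which together with \eqref{eq:loc2} gives \eqref{eq:off}. The last claim of Lemma \ref{lem:stab} gives \eqref{eq:Ylip}.

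Now let $\vartheta$ be a stopping time in $[\sigma,\tau]$. The same lemma on $[\vartheta,T]$, the triangle inequality for $\rho$, and \eqref{eq:loc32} for $(\vartheta,\tau)$ give
\begin{align*}
|Y_\vartheta(X)-Y_\vartheta(X^\sigma)|^{3/2}&\le cE[\rho(X^\vartheta,X^\sigma)^{3/2}|\cG_\vartheta]\\
&\le cE\big[\rho(X^\tau,X^\sigma)^{3/2}+L^{3/2}A(\sigma,\tau)^{3/4}\,\big|\,\cG_\vartheta\big].
\end{align*}
The random variable in the last conditional expectation does not depend on $\vartheta$. Doob's inequality in $L^{4/3}$ and \eqref{eq:loc2} therefore prove \eqref{eq:Y}.
\end{proof}

Taking $\sigma=0$ and $\tau=T$ in \eqref{eq:Y} proves the assertion on $Y$ in Theorem \ref{thm:general}. By \eqref{eq:Ylip}, $|Y_t(X)-Y_t(B)|^2\le t\ell(t)^2A$. Thus under (B) the process $Y$ is $\sqrt{C_y/2}$-shift-Lipschitz.

\section{Transportation inequalities for the control process}\label{sec:Z}

Estimate \eqref{eq:off} controls the effect of a piece of the drift only after that piece has ended. We must also control its effect while it acts, that is,
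\[ e(\sigma,\tau):=E\int_\sigma^\tau|Z_t(X)-Z_t(X^\sigma)|^2dt. \]
By \eqref{eq:shifted} and Lemma \ref{lem:stab},
\begin{equation}\label{eq:diag}
e(\sigma,\tau)\le cE\Big[\Big(|Y_\tau(X)-Y_\tau(X^\sigma)|+\rho(X^\tau,X^\sigma)+\int_\sigma^\tau|Z_t(X)||u_t|\,dt\Big)^2\Big].
\end{equation}

\subsection{The upper bound in Theorem \ref{thm:general}}
After dividing the equation by $L$, we may assume $L=1$.

\begin{lemma}\label{lem:energy}
There is a power of two $N$ with $1\le N\le cm$ such that, for every shift and all stopping times $\sigma\le\tau$,
\[ E\Big[\int_\sigma^\tau|Z_t(X)|^2dt\,\Big|\,\cG_\sigma\Big]\le2N\big(1_{\{\sigma<\tau\}}+E[A(\sigma,\tau)|\cG_\sigma]\big). \]
\end{lemma}
\begin{proof}
By (B$'$) and \eqref{eq:Y}, the vector $G:=F+\int_0^Tg_s(Y_s,0)\,ds$ is $c$-shift-Lipschitz. By Lemma \ref{lem:var}, each of its coordinates has conditional variance at most $c$. Apply Lemma \ref{lem:stab} on $[t,T]$, with $B=W$ and $\gamma=0$, to
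\[ y_r=Y_r+\int_0^rg_s(Y_s,0)\,ds-E[G|\cF_t]. \]
We obtain $U_t:=E[\int_t^T|Z_s|^2ds|\cF_t]\le N$ for some $N$ as in the statement.

Write $dU=-|Z|^2dt+\zeta\cdot dW$ and let $\varphi(x):=x-x^2/(4N)$. On $[0,N]$ we have $0\le\varphi\le N$ and $\frac12\le\varphi'\le1$. The drift of $\varphi(U(X))$ is therefore at most
\[ -\tfrac12|Z(X)|^2+|\zeta(X)||u|-\frac{|\zeta(X)|^2}{4N}\le-\tfrac12|Z(X)|^2+N|u|^2. \]
Localize and take conditional expectations.
\end{proof}

Fix a shift. We measure time by the energy of $Z(X)$ and set
\[ \tau_j:=\inf\Big\{t:\int_0^t|Z_s(X)|^2ds\ge j\Big\}\wedge T,\qquad\sigma_i:=\tau_{iN^2}\qquad(i,j\ge0). \]
Almost surely these times equal $T$ eventually. Therefore
\begin{equation}\label{eq:split}
E\|Z(X)-Z(B)\|_2^2\le2\sum_ie(\sigma_i,\sigma_{i+1})+2\sum_iE[I_i],
\end{equation}
where $I_i:=\int_{\sigma_i}^{\sigma_{i+1}}|Z_t(X^{\sigma_i})-Z_t(B)|^2dt$.

\smallskip
\emph{Step 1: the first sum.}
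Let $K_k$ be the least constant such that
\[ e(\tau_j,\tau_{j+2^k})\le K_k^2E[A(\tau_j,\tau_{j+2^k})]\quad\text{for all }j. \]
On $[\tau_j,\tau_{j+1}]$ the integral in \eqref{eq:diag} is at most $A(\tau_j,\tau_{j+1})^{1/2}$. So \eqref{eq:Y} and \eqref{eq:loc2} give $K_0\le c$.

For $\sigma\le\vartheta\le\tau$, write on $[\vartheta,\tau]$
\[ Z(X)-Z(X^\sigma)=\big(Z(X)-Z(X^\vartheta)\big)+\big(Z(X^\vartheta)-Z(X^\sigma)\big). \]
The triangle inequality and \eqref{eq:off} give
\[ e(\sigma,\tau)^{1/2}\le\big(e(\sigma,\vartheta)+e(\vartheta,\tau)\big)^{1/2}+cE[A(\sigma,\vartheta)]^{1/2}. \]
Hence $K_{k+1}\le K_k+c$. Taking $2^k=N^2$, we find that the first sum in \eqref{eq:split} is at most $c\log^2(2m)E[A]$.

\smallskip
\emph{Step 2: late blocks.}
Let $n(\sigma,\tau):=\#\{i:\sigma\le\sigma_i<\tau\}$. Then
\[ n(\sigma,\tau)\le1_{\{\sigma<\tau\}}+N^{-2}\int_\sigma^\tau|Z_t(X)|^2dt, \]
and Lemma \ref{lem:energy} gives
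\begin{equation}\label{eq:count}
E[n(\sigma,\tau)]\le E\big[3\cdot1_{\{\sigma<\tau\}}+2A(\sigma,\tau)/N\big].
\end{equation}
Put $\theta:=\inf\{t:A(0,t)\ge N\}\wedge T$, so that $1_{\{\theta<T\}}\le A/N$. Lemma \ref{lem:energy}, applied to the drifts $u1_{[0,\sigma_i]}$ and $0$, shows that $E[I_i|\cG_{\sigma_i}]\le8N1_{\{\sigma_i<T\}}$. Thus
\[ \sum_iE[I_i1_{\{\sigma_i\ge\theta\}}]\le8NE[n(\theta,T)]\le40E[A]. \]

\smallskip
\emph{Step 3: early blocks.}
Let $V_t:=\sup_{s\le t}|Y_s(X)-Y_s(B)|^2$. Lemma \ref{lem:stab}, applied to $Y(X^{\sigma_i})-Y(B)$ on $[\sigma_i,\sigma_{i+1}]$, gives $E[I_i|\cG_{\sigma_i}]\le cE[V_{\sigma_{i+1}}+R_i^2|\cG_{\sigma_i}]$, where
\[ R_i:=|Y_{\sigma_{i+1}}(X)-Y_{\sigma_{i+1}}(X^{\sigma_i})|+\rho(X^{\sigma_{i+1}},X^{\sigma_i})+\int_{\sigma_i}^{\sigma_{i+1}}\gamma_t(X,B)\,dt. \]
The squares of the last integrals sum to at most $\rho(X,B)^2$. With \eqref{eq:Y} and \eqref{eq:loc2} we obtain $\sum_iE[R_i^2]\le cE[A]$.

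To handle $V$, let $T_\lambda:=\inf\{t:V_t>\lambda\}\wedge\theta$. Then
\[ \sum_{i:\,\sigma_i<\theta}V_{\sigma_{i+1}}\le V_T+\sum_{i:\,\sigma_i<\theta}V_{\sigma_i}\le V_T+\int_0^\infty n(T_\lambda,\theta)\,d\lambda. \]
Since $A(0,\theta)\le N$, \eqref{eq:count} gives $E[n(T_\lambda,\theta)]\le5E[1_{\{V_T>\lambda\}}]$. So the right-hand side has expectation at most $6E[V_T]\le cE[A]$. It follows that $\sum_iE[I_i1_{\{\sigma_i<\theta\}}]\le cE[A]$.

The three steps and \eqref{eq:split} show that $Z$ is $c\log(2m)$-shift-Lipschitz. Squared shift-Lipschitz constants add for pairs, so the transportation inequalities follow from \eqref{eq:chain}. \qed

\subsection{The upper bounds in Theorem \ref{thm:lip}}
Assumption (B) implies (B$'$) with $L=\sqrt T(L_F+TL_\omega)$. Fix a shift and deterministic times $s<t$. Put
\[ \delta:=\int_s^t|u_r|\,dr,\qquad\lambda^2:=E[\delta^2],\qquad v^2:=E\int_t^T|Z_r(X^t)-Z_r(X^s)|^2dr, \]
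and $q^2:=L_z^2\int_t^T\bar\ell^2dr$. By \eqref{eq:off}, $v$ is finite. By \eqref{eq:Ylip}, the process $y=Y(X^t)-Y(X^s)$ satisfies $|y|\le\bar\ell\delta$ on $[t,T]$. It\^o's formula for $|y|^2$ gives
\[ v^2\le\lambda^2\Big(L_F^2+2\int_t^T(L_y\bar\ell^2+L_\omega\bar\ell)\,dr\Big)+2\lambda qv=\lambda^2\big(\bar\ell(t)^2-q^2\big)+2\lambda qv. \]
The equality uses $-\bar\ell'=(L_y+L_z^2/2)\bar\ell+L_\omega$, and it also shows that $q\le\bar\ell(t)$. Hence
\begin{equation}\label{eq:v}
v\le\lambda(q+\bar\ell(t))\le2\bar\ell(t)\sqrt{(t-s)E[A(s,t)]}.
\end{equation}

Let $t_j=jT/n$. Almost everywhere in time,
\begin{align*}
Z(X)-Z(B)={}&\sum_{j<n}\big(Z(X^{t_{j+1}})-Z(X^{t_j})\big)1_{(t_{j+1},T]}\\
&+\sum_{j<n}\big(Z(X)-Z(X^{t_j})\big)1_{(t_j,t_{j+1}]}.
\end{align*}
Since $\bar\ell$ is nonincreasing, \eqref{eq:v} and the Cauchy--Schwarz inequality bound the norm $(E\|\cdot\|_2^2)^{1/2}$ of the first sum by $2(E[A]\int_0^T\bar\ell^2dt)^{1/2}$. The squared norm of the second sum is $\sum_je(t_j,t_{j+1})$. By \eqref{eq:diag}, \eqref{eq:Ylip} and (B), this is at most a constant independent of $n$ times
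\[ \frac{E[A]}n+E\Big[\|Z(X)\|_2^2\max_jA(t_j,t_{j+1})\Big]. \]
This tends to zero by dominated convergence, because $A$ is bounded and $E\|Z(X)\|_2^2<\infty$ by Lemma \ref{lem:energy}. So $Z$ is $\sqrt{C_z/2}$-shift-Lipschitz. Together with Section \ref{sec:Y} and \eqref{eq:chain}, this proves the three inequalities.

Finally let $m\ge2$ and $\ell\not\equiv0$, and let $t_*$ maximize $t\ell(t)^2$. The differential equation for $\ell=\bar\ell$ shows that $\log\ell$ is concave. The derivative of $\log\ell^2$ at $t_*$ equals $-1/t_*$ if $t_*<T$, and is at least $-1/t_*$ if $t_*=T$. In both cases $\ell(t)^2\le\ell(t_*)^2e^{1-t/t_*}$ on $[0,T]$. Integrating gives $C_z\le4eC_y\le11C_y$. \qed

\begin{proof}[Proof of Corollary \ref{cor:scalar}]
Suppose first that $g$ is globally Lipschitz. By \eqref{eq:Ylip} and Lemma \ref{lem:var}, $\Var(Y_t|\cF_s)\le\ell(0)^2(t-s)$ for all $s<t$. Apply this on the intervals of a partition of $[s,t]$, sum, and condition on $\cF_s$. The drift of $Y$ lies in $L^2(dt\otimes P)$, so its contribution vanishes with the mesh. We obtain
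\[ E\Big[\int_s^t|Z_r|^2dr\,\Big|\,\cF_s\Big]\le\ell(0)^2(t-s). \]
Thus $\int_0^\cdot(|Z_r|^2-\ell(0)^2)\,dr$ is a continuous supermartingale of finite variation, hence nonincreasing. This means $|Z|\le\ell(0)$.

In general, compose $g$ with the projection of $z$ onto the ball of radius $\ell(0)$. As $\ell$ does not depend on $L_z$, the solution of the modified equation solves the original one, and Theorem \ref{thm:lip} applies to it. Two solutions with bounded $Z$ solve a common Lipschitz equation and therefore coincide.
\end{proof}

\section{Optimality of the constants}\label{sec:opt}

We need a long curve in a small disc. For $\varepsilon\in(0,1]$ let
\[ \psi_\varepsilon:=re^{i\vartheta}\colon\R\to\mathbb C,\qquad r(x):=\frac{\varepsilon}{1+e^{-x}},\qquad\vartheta':=\frac{\sqrt{1-r'^2}}r. \]
Then $|\psi_\varepsilon|\le\varepsilon$ and $|\psi_\varepsilon'|=1$, and $\psi_\varepsilon$ is an embedding because $r'>0$. For every $\varphi\in C_c^\infty(\R)$ there is $\hat\varphi\in C_c^\infty(\mathbb C)$ with
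\begin{equation}\label{eq:spiral}
\hat\varphi\circ\psi_\varepsilon=\varphi,\qquad|\nabla\hat\varphi|\circ\psi_\varepsilon=|\varphi'|.
\end{equation}
Indeed, extend $\varphi$ as a constant along the normals of a thin tubular neighbourhood, and cut off away from the curve.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:lip}]
Suppose that $T_2(C)$ holds for $Y$ for all admissible data. Fix $s\in(0,T]$ and let $\xi:=W^1_s$. We show that $C\ge2s\ell(s)^2$.

If $m=1$, take $F=L_F\xi$ and $g_t=L_yy+L_\omega W^1_{t\wedge s}$. Then $Y_t=\ell(t)\xi$ for $t\ge s$, and \eqref{eq:poincare} for $Y_s$ gives the claim.

If $m\ge2$, use only two coordinates and identify them with $\mathbb C$. Let
\[ G_t:=\frac{\psi_\varepsilon(\xi)}{1+2L_z\varepsilon}\exp\big(iL_z(W_t^1-\xi)\big)1_{\{t\ge s\}}. \]
Each $G_t$ is $1$-Lipschitz on $\Omega$. Writing $z^1$ for the first column of $z$, take
\[ F=L_FG_T,\qquad g_t(y,z)=L_yy-iL_zz^1+L_\omega G_t. \]
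These data satisfy (A) and (B). On $[s,T]$ the solution is $Y=\ell G$ and $Z^1=iL_zY$, the other columns being zero. Indeed, the drift of $\ell G$ is
\[ (\ell'-\tfrac12L_z^2\ell)G=-(L_y+L_z^2)Y-L_\omega G=-g(Y,Z). \]
So $Y_s=\ell(s)\psi_\varepsilon(\xi)/(1+2L_z\varepsilon)$. By \eqref{eq:poincare} and \eqref{eq:spiral},
\[ \frac{\ell(s)^2}{(1+2L_z\varepsilon)^2}\Var(\varphi(\xi))\le\frac C2E[\varphi'(\xi)^2]. \]
Let $\varphi$ approach the identity, and then let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:general}]
We use one coordinate of $W$. Divide $[0,T]$ into $2m$ equal intervals, and denote the normalized increments, in order, by $\xi_1,\eta_1,\dots,\xi_m,\eta_m$. Let $I_k$ be the interval belonging to $\eta_k$.

The matrix $M_{kj}:=1/(k-j+\frac12)$ has operator norm at most $\pi$. Indeed, it is a section of a Toeplitz operator whose symbol has modulus $\pi$, since
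\[ \frac1{n+\frac12}=\frac1{2\pi}\int_0^{2\pi}(-i\pi e^{ix/2})e^{inx}dx. \]
Take $g=0$ and
\[ F_k:=\sin((M\xi)_k)\sin(\eta_k),\qquad k=1,\dots,m. \]
Then $|F(X)-F(B)|^2\le(\pi^2+1)A$, so (B$'$) holds with $L=4$.

Let $\zeta_k:=|I_k|^{-1/2}\int_{I_k}Z^k_t\,dt$, where $Z^k$ is the integrand of $F_k$. For $j>k$ we have $E[\zeta_k\xi_j]=0$ by independence. For $j\le k$, the product $\xi_j\eta_k$ is the stochastic integral of $|I_k|^{-1/2}\xi_j1_{I_k}$. It\^o's isometry and Gaussian integration by parts then give
\[ E[\zeta_k\xi_j]=E[F_k\xi_j\eta_k]=M_{kj}E[\cos((M\xi)_k)]E[\cos\eta_k]\ge M_{kj}e^{-(\pi^2+1)/2}. \]
The variable $f:=m^{-1/2}\sum_k\zeta_k$ is a linear functional of $Z$ of norm one. If $T_2(C)$ holds, \eqref{eq:poincare} implies
\[ \sqrt{C/2}\ge\sqrt{\Var f}\ge E\Big[f\,m^{-1/2}\sum_j\xi_j\Big]\ge\frac{e^{-(\pi^2+1)/2}}m\sum_{k=1}^m\log(k+1). \]
The right-hand side is at least a universal positive multiple of $\log(2m)$.
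\end{proof}

\section{Logarithmic Sobolev inequality and stronger norms}\label{sec:lsi}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Let $\xi:=W_{T/2}$. Choose disjoint intervals $I_k=(s_k,s_k+\delta_k]$ in $(T/2,T]$ with $0<\delta_k\le2^{-k}$, and let $\Delta_k$ be the increment of $W$ over $I_k$. For numbers $\varepsilon_k\in(0,1]$ fixed below, put
\[ F:=\sum_{k\ge1}k^{-2}\big(\psi_{\varepsilon_k}(\xi),\varepsilon_k\big)\arctan(\Delta_k/\varepsilon_k)\in\mathbb C\times\R. \]
The $k$-th term is bounded by $3k^{-2}$ and is $5k^{-2}$-Lipschitz. So $F$ is bounded and Lipschitz, whatever the $\varepsilon_k$ are. For $t\in I_k$,
\[ Z_t=k^{-2}\big(\psi_{\varepsilon_k}(\xi),\varepsilon_k\big)\zeta_t,\qquad\zeta_t:=E\Big[\frac{\varepsilon_k}{\varepsilon_k^2+\Delta_k^2}\,\Big|\,\cF_t\Big]>0. \]

Fix $k$, write $\varepsilon=\varepsilon_k$, and let $w\ge0$ be a function on $I_k$ of norm one in the dual of $L^p(dt)$. Then
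\[ V:=\int_{I_k}Z_tw_t\,dt=(\psi_\varepsilon(\xi),\varepsilon)J,\qquad J:=k^{-2}\int_{I_k}\zeta_tw_t\,dt, \]
is the image of $Z\in L^p(dt)$ under a linear contraction, and $J>0$ is independent of $\xi$. For $\varphi\in C_c^\infty(\R)$ and $\chi\in C_c^\infty(0,\infty)$ define $f\in C_c^\infty(\mathbb C\times\R)$ by $f(v,x):=\hat\varphi(\varepsilon v/x)\chi(x/\varepsilon)$. By \eqref{eq:spiral},
\begin{equation}\label{eq:test}
f(V)=\varphi(\xi)\chi(J),\qquad|\nabla f(V)|^2\le\frac{3\varphi'(\xi)^2\chi(J)^2}{J^2}+\frac{2\varphi(\xi)^2\chi'(J)^2}{\varepsilon^2}.
\end{equation}

\smallskip
\emph{Even $k$: failure of $T_2$ for $p>2$.}
Take $\varepsilon_k=\delta_k^{1/2}$ and $w$ constant. Then $J$ equals $k^{-2}\delta_k^{1/p-1/2}$ times the average over $I_k$ of $E[(1+\eta^2)^{-1}|\cF_t]$, where $\eta=\Delta_k/\varepsilon_k$ is standard normal. By Jensen's inequality,
\[ E[J^{-2}]\le k^4\delta_k^{1-2/p}E[(1+\eta^2)^2]=6k^4\delta_k^{1-2/p}. \]
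Suppose that $T_2(C)$ holds in $L^p(dt)$. Apply \eqref{eq:poincare} and \eqref{eq:test} with cutoffs $0\le\chi_n\le1$ such that $\chi_n\to1$ and $\chi_n'\to0$ pointwise, and $|\chi_n'(x)|\le1/x$. Dominated convergence yields
\[ \Var(\varphi(\xi))\le9Ck^4\delta_k^{1-2/p}E[\varphi'(\xi)^2]. \]
The right-hand side tends to zero as $k\to\infty$, a contradiction.

\smallskip
\emph{Odd $k$: failure of the logarithmic Sobolev inequality.}
Now $p=2$. We first choose $w$ and $\varepsilon_k$ so that $P(J>k)>0$. Let $r:=s_k+\delta_k-t$. As $\varepsilon\to0$,
\[ \zeta_t\longrightarrow\pi(2\pi r)^{-1/2}\exp\big(-(W_t-W_{s_k})^2/(2r)\big). \]
For $r_0\in(0,\delta_k)$, the event $\{\sup_{I_k}|W-W_{s_k}|^2\le r_0\}$ has positive probability. On it, the limit is at least $r^{-1/2}/2$ for $r\ge r_0$. Choose
\[ w_t:=\big(r\log(\delta_k/r_0)\big)^{-1/2}1_{\{r\ge r_0\}}. \]
By Fatou's lemma, $\liminf_{\varepsilon\to0}J\ge\frac12k^{-2}\sqrt{\log(\delta_k/r_0)}$ on this event. It therefore suffices to take $r_0$ small and then $\varepsilon_k$ small.

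Suppose that $LSI(C)$ holds. Choose $\chi$ supported in $(k,\infty)$ with $E[\chi(J)^2]=1$. By independence, $\Ent(f(V)^2)\ge\Ent(\varphi(\xi)^2)$. So \eqref{eq:test} gives
\[ \Ent(\varphi(\xi)^2)\le3Ck^{-2}E[\varphi'(\xi)^2]+C_kE[\varphi(\xi)^2], \]
where $C_k<\infty$ does not depend on $\varphi$. By truncation this extends to $\varphi(x)=e^{\lambda x/2}$, for which it reads $\lambda^2T/4\le3Ck^{-2}\lambda^2/4+C_k$. Letting $\lambda\to\infty$ gives $C\ge Tk^2/3$ for every odd $k$, which is impossible.
\end{proof}

\end{document}
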